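# Binomial Exponential Sums and Jacobsthal Sums: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^k$ be odd and $d=q^3+q^2-q+1$. Helleseth and Kholosha proved that, depending on $a,b\in\mathrm{GF}(q^4)$, the exponential sum of $f(x)=\mathrm{Tr}_{4k}(ax^d+bx^2)$ either takes one of three values or is given by a Jacobsthal sum of order $q+1$. A short proof of the whole result is presented, with no use of Gauss sums or cyclotomic numbers. The evaluation needs only linear algebra and the orthogonality of characters. Hasse's theorem is used once, to estimate the Jacobsthal sum.

**Keywords:** Exponential sum, Jacobsthal sum, linearized polynomial, Niho exponent, Walsh transform.

## 1 Introduction

The decimation $2^{3k}-2^{2k}+2^k+1$ of a binary $m$-sequence has four-valued cross correlation, by the work of Niho [1] and Helleseth [2]. An analogous exponent in odd characteristic appears in the binomial bent function of Helleseth and Kholosha [3]. In [4], the same authors allowed arbitrary coefficients in this binomial and found that its exponential sum leads to Jacobsthal sums (see also the survey [5]). Here we give a simpler proof of their result.

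Throughout, $p$ is an odd prime, $q=p^k$, $n=4k$ and
$$d=q^3+q^2-q+1=2+(q^2-1)(q+1)\ .$$
Let $\mathrm{Tr}_m$ be the absolute trace of $\mathrm{GF}(p^m)$ and let $\omega=e^{2\pi i/p}$. For $a,b\in\mathrm{GF}(q^4)$, the *exponential sum* of $f(x)=\mathrm{Tr}_n(ax^d+bx^2)$ is its Walsh coefficient at zero,
$$S_f(0)=\sum_{x\in\mathrm{GF}(q^4)}\omega^{f(x)}\ .$$
Let $\chi$ and $\eta$ be the quadratic characters of $\mathrm{GF}(q)$ and $\mathrm{GF}(q^2)$, with $\chi(0)=\eta(0)=0$. The *Jacobsthal sum* of order $q+1$ at $t\in\mathrm{GF}(q^2)^*$ is
$$H_{q+1}(t)=\sum_{x\in\mathrm{GF}(q^2)}\eta(x)\,\eta(x^{q+1}+t)\ .$$

For $x\in\mathrm{GF}(q^4)$, write $\bar x=x^{q^2}$ and $T(x)=x+\bar x$. Let $U=\{u\mid u\bar u=1\}$, a group of order $q^2+1$. Note that $U\cap\mathrm{GF}(q^2)=\{\pm1\}$. The mapping
$$L(x)=\bar bx+ax^q+bx^{q^2}+\bar ax^{q^3}=T(ax^q+\bar bx)\tag{1}$$
from $\mathrm{GF}(q^4)$ to $\mathrm{GF}(q^2)$ is $\mathrm{GF}(q)$-linear. Its zeros in $U$ come in pairs $\pm u$, and we denote the number of pairs by $N(a,b)$.

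The following statement collects Theorem 3, Propositions 1 and 2, identity (8) and Corollary 2 (v) of [4], numbered as in the arXiv version.

**Theorem 1 ([4]).** *Let $a,b\in\mathrm{GF}(q^4)$ and $A=a^{q(q+1)}-b^{q+1}$.*

*(i) $S_f(0)=q^2(2N(a,b)-1)$.*

*(ii) If $A\neq0$ or $a^2=b^d\neq0$, then $N(a,b)\in\{0,1,2\}$, so $S_f(0)\in\{-q^2,q^2,3q^2\}$. If $A\neq0$, then $L$ has the same zeros in $\mathrm{GF}(q^4)$ as*
$$F(X)=AX^{q^2}+(a^{q^2}b^{q^3}-ab^q)X^q+A^qX\ .$$

*(iii) If $A=0$ and $a^2\neq b^d$, then for any $g\in\mathrm{GF}(q^2)^*$ with $g^{q-1}=-b^{q^3}/a$ (such $g$ exist),*
$$N(a,b)=\#\left\{c\in\mathrm{GF}(q)\mid\eta\big((cg)^2-b^{q^2+1}\big)=-1\right\}\ ,$$
$$S_f(0)=q^2\left(q-\frac{H_{q+1}\big(-b^{q^2+1}/g^2\big)}{q+1}\right)\ ,$$
*and $\left|N(a,b)-\frac{q+1}2\right|\leq\sqrt q$.*

The only earlier proof we know is the one in [4]. Ours differs from it in four places.

- For Jacobsthal sums, [4] computes the cyclotomic numbers of order $q+1$, evaluates a companion sum, and passes from a quartic curve to a cubic by means of Gauss sums. We read the cubic off the identity $\eta(x)=\chi(x^{q+1})$. This also reproves the estimate in [4, Theorem 2].
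- For (i), [4] evaluates quadratic Gauss sums and cancels them in pairs. We parametrize $x^2$ in place of $x$, and these sums never arise.
- For $A\neq0$, [4] passes from $F$ to a polynomial of degree $q+1$ and then, by a second elimination, to a quadratic. We observe that no plane over $\mathrm{GF}(q)$ contains more than four elements of $U$.
- For $A=0$, [4] treats $a^2=b^d$ by normalizing the coefficients and $a^2\neq b^d$ by a case analysis of a discriminant. One substitution covers both.

Several ingredients are borrowed. The polynomials $L$ and $F$, the element $g$, and the idea of writing $L(x)$ in terms of $T(\bar bx)$ when $A=0$ come from [4]. Our proof of (i) is Niho's reduction to the unit circle [1], extended to odd characteristic by Rosendahl [6], applied to the group of squares. Lemma 2 is a form of the known fact that $U$ lies on an elliptic quadric in $\mathrm{PG}(3,q)$ (see [7] and, for even $q$, [8, Sec. 5]). Counting square roots by $1+\chi$ is the usual device for Jacobsthal sums (cf. [9, Theorem 5.50]). Everything we need from these sources is proved below.

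## 2 Jacobsthal Sums of Order $q+1$

We use Hasse's theorem [10, Theorem V.1.1] in the following form: if a cubic $h\in\mathrm{GF}(q)[Y]$ has no repeated root, then $\big|\sum_{y\in\mathrm{GF}(q)}\chi(h(y))\big|\leq2\sqrt q$. As in [4], it is needed only for the estimates.

**Lemma 1.** *For any $t\in\mathrm{GF}(q^2)\setminus\mathrm{GF}(q)$,*
$$\sum_{c\in\mathrm{GF}(q)}\eta(c^2+t)=\frac{H_{q+1}(t)}{q+1}-1\qquad\text{and}\qquad|H_{q+1}(t)|\leq2\sqrt q\,(q+1)\ .$$

*Proof.* By Euler's criterion, $\eta(x)=\chi(x^{q+1})$. The norm $y=x^{q+1}$ takes each value in $\mathrm{GF}(q)^*$ exactly $q+1$ times, so
$$\frac{H_{q+1}(t)}{q+1}=\sum_{y\in\mathrm{GF}(q)}\chi(y)\,\eta(y+t)=\sum_{y\in\mathrm{GF}(q)}\chi\big(y(y+t)(y+t^q)\big)\ .\tag{2}$$
The cubic on the right has coefficients in $\mathrm{GF}(q)$ and distinct roots. Hasse's theorem gives the estimate.

Since $1,t$ is a basis of $\mathrm{GF}(q^2)$ over $\mathrm{GF}(q)$, the elements $1$ and $y+t$ with $y\in\mathrm{GF}(q)$ represent each class of $\mathrm{GF}(q^2)^*/\mathrm{GF}(q)^*$ once. As $\eta$ is a nontrivial character of this quotient, $\sum_y\eta(y+t)=-1$. Hence, by (2),
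$$\sum_{c\in\mathrm{GF}(q)}\eta(c^2+t)=\sum_{y\in\mathrm{GF}(q)}(1+\chi(y))\,\eta(y+t)=-1+\frac{H_{q+1}(t)}{q+1}\ .\qquad\square$$

## 3 Evaluating the Exponential Sum of $f(x)$

We first prove part (i) of Theorem 1, and then count the zeros of $L$ in $U$ separately for $A\neq0$ and $A=0$.

**Proposition 1.** *For any $a,b\in\mathrm{GF}(q^4)$, we have $S_f(0)=q^2(2N(a,b)-1)$.*

*Proof.* The subgroups $\mathrm{GF}(q^2)^*$ and $U$ have even index in the cyclic group $\mathrm{GF}(q^4)^*$, so they consist of squares. They meet in $\{\pm1\}$, and the product of their orders is $q^4-1$. Thus, as $(z,u)$ runs through $\mathrm{GF}(q^2)^*\times U$, the quotient $z/u$ runs twice through the nonzero squares, just as $x^2$ does for $x\in\mathrm{GF}(q^4)^*$.

The exponent $d/2=1+(q^2-1)\frac{q+1}2$ is congruent to $1$ modulo $q^2-1$ and to $-q$ modulo $q^2+1$. So $x^2=z/u$ implies $x^d=zu^q$ and
$$f(x)=\mathrm{Tr}_{2k}\big(z\,T(au^q+b\bar u)\big)=\mathrm{Tr}_{2k}(zL(u))\ .$$
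By the orthogonality of additive characters,
$$S_f(0)=1+\sum_{u\in U}\ \sum_{z\in\mathrm{GF}(q^2)^*}\omega^{\mathrm{Tr}_{2k}(zL(u))}=1+2N(a,b)\,q^2-(q^2+1)\ .\qquad\square$$

### 3.1 Case $a^{q(q+1)}\neq b^{q+1}$

By a *plane* we mean a two-dimensional $\mathrm{GF}(q)$-subspace of $\mathrm{GF}(q^4)$.

**Lemma 2.** *A plane contains at most four elements of $U$.*

*Proof.* Suppose the plane contains $u,v\in U$ with $r=v/u\neq\pm1$. Since $r\in U$, we have $r\notin\mathrm{GF}(q^2)$. Hence $u,v$ is a basis of the plane. Also $r+r^{-1}\notin\mathrm{GF}(q)$, as otherwise $r$ would satisfy a quadratic equation over $\mathrm{GF}(q)$. If $\lambda u+\mu v\in U$ with $\lambda,\mu\in\mathrm{GF}(q)$, then
$$1=(\lambda u+\mu v)(\lambda\bar u+\mu\bar v)=\lambda^2+\mu^2+\lambda\mu(r+r^{-1})\ .$$
This forces $\lambda\mu=0$ and $\lambda^2+\mu^2=1$, which leaves only $\pm u$ and $\pm v$. $\square$

**Proposition 2.** *If $A\neq0$, then $L$ and $F$ have the same zeros in $\mathrm{GF}(q^4)$, these zeros form a plane, and $N(a,b)\leq2$.*

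*Proof.* Being a linear mapping from $\mathrm{GF}(q^4)$ to $\mathrm{GF}(q^2)$, $L$ has at least $q^2$ zeros. Expanding (1) gives $\bar aL(x)^q-b^qL(x)=F(x)$ for $x\in\mathrm{GF}(q^4)$, so each of them is a zero of $F$. But $F$ has degree $q^2$. Hence the two sets of zeros coincide and form a plane, and Lemma 2 applies. $\square$

### 3.2 Case $a^{q(q+1)}=b^{q+1}$

Let $A=0$ and $(a,b)\neq(0,0)$. Then $ab\neq0$ and $(-b^{q^3}/a)^{q+1}=1$, as is seen by taking the $q$th power. Hence $-b^{q^3}/a=g^{q-1}$ for some $g\in\mathrm{GF}(q^2)^*$. Fix any such $g$ and put $t=-b^{q^2+1}/g^2\in\mathrm{GF}(q^2)^*$. Then
$$t^{q-1}=a^2\,b^{(q^2+1)(q-1)-2q^3}=a^2/b^d\ .\tag{3}$$

**Proposition 3.** *With this notation,*
$$2N(a,b)=\sum_{c\in\mathrm{GF}(q)}\big(1-\eta(c^2+t)\big)\ .\tag{4}$$

*Proof.* Substitute $x=gv/\bar b$. Then $ax^q=-gv^q$, and (1) becomes
$$L(x)=g\,\big(T(v)-T(v)^q\big)\ .\tag{5}$$
Write $v$ uniquely as $c+w$ with $\bar c=c$ and $\bar w=-w$, so that $T(v)=2c$ and $v\bar v=c^2-w^2$. By (5), $L(x)=0$ if and only if $c\in\mathrm{GF}(q)$. Further, $x\in U$ if and only if $v\bar v=-t$, that is, $w^2=c^2+t$.

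Any $D\in\mathrm{GF}(q^2)^*$ has two square roots $w\in\mathrm{GF}(q^4)$, and they satisfy $\bar w=D^{(q^2-1)/2}w=\eta(D)w$. So there are $1-\eta(D)$ elements $w$ with $w^2=D$ and $\bar w=-w$. This also holds for $D=0$. Taking $D=c^2+t$ and summing over $c$ gives (4). $\square$

*Proof of Theorem 1.* By Propositions 1 and 2, it remains to prove (ii) and (iii) when $A=0$. The hypotheses of both parts exclude $(a,b)=(0,0)$.

If $a^2=b^d$, then $t\in\mathrm{GF}(q)$ by (3). Since $\eta$ is trivial on $\mathrm{GF}(q)^*$, the sum (4) counts the solutions of $c^2=-t$. Thus $N(a,b)\leq1$, which completes (ii).

If $a^2\neq b^d$, then $t\notin\mathrm{GF}(q)$ by (3), so $c^2+t$ never vanishes. By (4), $N(a,b)$ is the number of $c\in\mathrm{GF}(q)$ for which $g^2(c^2+t)=(cg)^2-b^{q^2+1}$ is a nonsquare in $\mathrm{GF}(q^2)$. By (4) and Lemma 1,
$$2N(a,b)=q+1-\frac{H_{q+1}(t)}{q+1}\ .$$
Proposition 1 now gives the formula for $S_f(0)$, and the estimate in Lemma 1 gives the bound on $N(a,b)$. $\square$

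The argument also shows that all three values in (ii) occur, and how often they do so among the pairs with $A\neq0$.

**Corollary 1.** *Let $M=q(q-1)(q^4-1)/8$. As $(a,b)$ runs through all pairs with $A\neq0$, the sum $S_f(0)$ takes the values $-q^2$, $q^2$ and $3q^2$ respectively*
$$M(5q^2+4q+3)\ ,\qquad 2M(q^2+2q+3)\qquad\text{and}\qquad M(q^2-1)$$
*times.*

*Proof.* Distinct pairs $(a,b)$ give distinct mappings $L$, since the polynomial in (1) has degree less than $q^4$. So each of the $q^8$ linear mappings from $\mathrm{GF}(q^4)$ to $\mathrm{GF}(q^2)$ occurs once. By Proposition 2 and (5), the kernel is a plane exactly when $A\neq0$. Each of the $(q^2+1)(q^2+q+1)$ planes is the kernel of $(q^2-1)(q^2-q)$ mappings.

There are $m=(q^2+1)/2$ pairs $\pm u$ in $U$. Each lies in $q^2+q+1$ planes, and any two span a plane. By Lemma 2, exactly $m(m-1)/2$ planes contain two pairs, $m\big(q^2+q+1-(m-1)\big)$ contain one, and the rest contain none. Multiply these numbers by $(q^2-1)(q^2-q)$ and apply Proposition 1. $\square$

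Corollary 1 lets both coefficients vary. It does not settle the finer question raised in [4], which asks for the distribution when $b$ is fixed.

## References

1. Niho, Y.: Multi-Valued Cross-Correlation Functions between Two Maximal Linear Recursive Sequences. PhD thesis, University of Southern California (1972)
2. Helleseth, T.: A note on the cross-correlation function between two binary maximal length linear sequences. Discrete Math. 23, 301–307 (1978)
3. Helleseth, T., Kholosha, A.: New binomial bent functions over the finite fields of odd characteristic. IEEE Trans. Inf. Theory 56(9), 4646–4652 (2010)
4. Helleseth, T., Kholosha, A.: Sequences, bent functions and Jacobsthal sums. arXiv:1006.3112 (2010)
5. Helleseth, T., Kholosha, A.: Crosscorrelation of m-sequences, exponential sums, bent functions and Jacobsthal sums. Cryptogr. Commun. 3, 281–291 (2011)
6. Rosendahl, P.: Niho Type Cross-Correlation Functions and Related Equations. PhD thesis, University of Turku (2004)
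7. Ebert, G.L.: Partitioning projective geometries into caps. Canad. J. Math. 37, 1163–1175 (1985)
8. Abdukhalikov, K., Ho, D.: Extended cyclic codes, maximal arcs and ovoids. arXiv:2012.09399 (2020)
9. Lidl, R., Niederreiter, H.: Finite Fields, 2nd edn. Cambridge University Press (1997)
10. Silverman, J.H.: The Arithmetic of Elliptic Curves, 2nd edn. Springer (2009)
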